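\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{saynum}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title[The LCS locus and a pencil of cusps]
{Seminormality of the LCS locus via a pencil of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The points at which a log variety $(X,B)$ fails to be Kawamata log terminal
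form its {\em locus of log canonical singularities\/} $W=LCS(X,B)$.
Arguments by induction on dimension often pass from $X$ to $W$, so one
needs to know how singular $W$ can be. After the log terminal cases treated
by V.~Shokurov \cite[3.6--3.8]{Sho} and J.~Koll\'ar \cite[17.5]{Kol92},
F.~Ambro \cite{Amb98} proved Shokurov's conjecture that {\em $W$ is
seminormal whenever $(X,B)$ is log canonical\/}.

The shortest proof known to us is essentially the original one. Let
$\mu:Y\to X$ be a log resolution, and let $S\subset Y$ be the sum of the
divisors of log discrepancy zero. One shows that
\begin{enumerate}
\item $\cO_W=\mu_*\cO_S$, by Kawamata--Viehweg vanishing;
\item a normal crossings divisor is seminormal;
\item seminormality descends along a morphism satisfying (1).
\end{enumerate}
For short accounts, see \cite[\S4]{Amb06} and \cite[8.8.1]{Kol07}, and for
the analytic case, see \cite{KiK}. The theorem was later extended to all
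unions of lc centers, using mixed Hodge theory \cite{Amb03,Fuj11}, and such
unions are even Du Bois \cite{KK}. Koll\'ar \cite{Kol14} extended
seminormality to unions of centers of log discrepancy less than $\frac16$,
using in addition the minimal model program \cite{Bir,HX}.

We give a proof which needs none of (1), (2), (3). By Swan's criterion, it
suffices to show that functions $b,c$ with $b^3=c^2$ on $W$ are the square
and the cube of one function. The pencil spanned by $b^3$ and $c^2$ covers
$Y$ by two open sets. On the first the candidate is $c/b$, on the second it
is $0$, and a single Cousin problem glues the two. As in \cite{Amb98}, we
quote resolution of singularities and Kawamata--Viehweg vanishing. The
saving lies in everything that comes after them, which is reduced to three
identities between rational functions. The equality (1) is neither used nor
reproved.

The same computation shows where the number $\frac16$ comes from: on the
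overlap of the two open sets, $(c/b)^6$ is divisible by $c^2-b^3$. As a
result, changing one divisor in the proof gives the statement on unions of
lc centers in \cite[\S3]{Amb98}. With torsion freeness in place of
vanishing, it gives Koll\'ar's theorem without the minimal model program.

The vanishing statement we use is the one behind the Shokurov--Koll\'ar
connectedness lemma \cite[17.4]{Kol92}. Applying it to the cover defined by
two functions is in the spirit of the Koszul complex proof of Skoda's
theorem \cite[\S9.6]{Laz}. We have not found its combination with Swan's
criterion in the literature.

Section 1 fixes the notation and states the quoted results. Section 2
contains the proof of Ambro's theorem. Section 3, on which that proof does
not depend, treats unions of centers. For completeness, the half of Swan's
criterion that we need is proved in Section 4.

\section{Log varieties}

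Varieties are reduced schemes of finite type over a field $k$ of
characteristic zero, and resolutions are projective. The order of a rational
function $f$ along a prime divisor $E$ is written $v_E(f)$. Sections of
$\cO_Y(L)$ are regarded as rational functions $f$ with $\dv(f)+L\ge0$.

\begin{defn}
A {\em log variety\/} $(X,B)$ consists of a normal variety $X$ and an
effective $\bR$-Weil divisor $B$ such that $K_X+B$ is $\bR$-Cartier. On a
resolution $\mu:Y\to X$ we define $B^Y=\sum_E d_EE$ by
$$
K_Y+B^Y=\mu^*(K_X+B),\qquad \mu_*B^Y=B.
$$
The number $1-d_E$ is the {\em log discrepancy\/} of $E$, and $\mu(E)$ is
its {\em center\/}. The log variety is {\em log canonical\/} (resp.\ {\em
klt\/}) if all log discrepancies, on all resolutions, are nonnegative
(resp.\ positive). In the log canonical case, an {\em lc center\/} is the
center of a divisor of log discrepancy zero.
\end{defn}

Since $B$ is effective, every $E$ with $d_E<0$ is $\mu$-exceptional.

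\begin{saynum}[Resolution \cite{Hir}]\label{res}
There is a {\em log resolution\/} $\mu:Y\to X$, that is, one on which the
exceptional locus and the proper transform of $B$ lie in a simple normal
crossings divisor. Given finitely many nonzero rational functions, we may
require that they define morphisms $Y\to\bP^1$, and that their zeros and
poles lie in the same divisor. We may also require that $Y$ dominates
finitely many given resolutions.
\end{saynum}

\begin{saynum}[The LCS locus]\label{lcs}
The subscheme $LCS(X,B)$ is defined by the ideal
$\mu_*\cO_Y(-\sum_{d_E\ge1}\lfloor d_E\rfloor E)$, where $\mu$ is a log
resolution. If $(X,B)$ is log canonical, this is the ideal of functions
vanishing on $S=\sum_{d_E=1}E$. Hence
$$
LCS(X,B)=\mu(S),\quad\text{with its reduced structure.}
$$
Its complement is the largest open set on which $(X,B)$ is klt
\cite[2.30, 2.31]{KM}, so any log resolution may be used.
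\end{saynum}

\begin{saynum}[Kawamata--Viehweg vanishing]\label{kv}
Let $\mu:Y\to X$ be a resolution of a normal affine variety. Let $\Theta$ be
an $\bR$-divisor on $Y$ with simple normal crossings support, such that
$K_Y+\Theta$ is the pull-back of an $\bR$-Cartier divisor on $X$. Then
$$
H^1(Y,\cO_Y(\lceil-\Theta\rceil))=0.
$$
This is the relative vanishing theorem \cite[1-2-3]{KMM} for the $\mu$-nef
and $\mu$-big divisor $-(K_Y+\Theta)$; see \cite[\S3.2]{Fuj17} for real
coefficients. The assertion can be checked over the algebraic closure of $k$.
\end{saynum}

\begin{defn}\label{sn}
A variety $W$ is {\em seminormal\/} if every finite bijective morphism of
varieties $W'\to W$ which induces isomorphisms on all residue fields is an
isomorphism.
\end{defn}

It is enough to check this on an affine cover. By Swan's criterion
(Lemma~\ref{swan}), an affine variety $W$ is seminormal if for all
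$b,c\in\cO(W)$ with $b^3=c^2$ there is $a\in\cO(W)$ with $a^2=b$ and
$a^3=c$.

\section{Seminormality of the LCS locus}

\begin{thm}[Ambro]\label{main}
If $(X,B)$ is a log canonical log variety, then $W=LCS(X,B)$ is seminormal.
\end{thm}

\begin{proof}
We may assume that $X$ is affine and irreducible. Let $b,c\in\cO(X)$ be such
that $h=c^2-b^3$ vanishes on $W$. We have to find $a\in\cO(X)$ with $a^2=b$
and $a^3=c$ on $W$. If $bc=0$, take $a=0$. If $bc\ne0$ and $h=0$, take
$a=c/b$, which is regular because $X$ is normal. So let $b,c,h$ be nonzero.

\smallskip
{\em Step 1: the pencil.\/} Put $g=c/b$ and $t=c^2/b^3$. Then
\begin{equation}\label{id}
g^2=tb,\qquad g^3=tc,\qquad b^3=\frac{h}{t-1}.\tag{$*$}
\end{equation}
Choose a log resolution $\mu:Y\to X$ on which $t$ is a morphism to $\bP^1$,
and cover $Y$ by the open sets
$$
U=\{t\ne\infty\},\qquad V=\{t\ne1\}.
$$
On $U$, the function $g$ is regular, by the first identity. On $V$, the
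functions $b$ and $c$ vanish wherever $h$ does, by the third identity and
$c^2=b^3+h$.

\smallskip
{\em Step 2: gluing.\/} Let $L=\lceil-B^Y\rceil$. Its positive part is
$\mu$-exceptional, and its negative part is $-S$, with $S$ the reduced
divisor of \ref{lcs}. Since $h$ vanishes on $S$, Step 1 and $g^2=tb$ show
that $g$ is regular on $U\cap V$ and vanishes on $S\cap U\cap V$. Thus
$g\in\Gamma(U\cap V,\cO_Y(L))$. As $H^1(Y,\cO_Y(L))=0$ by \ref{kv}, the
Mayer--Vietoris sequence gives
$$
g=u+a,\qquad u\in\Gamma(U,\cO_Y(L)),\quad a\in\Gamma(V,\cO_Y(L)).
$$

{\em Step 3: $a$ is the required function.\/} All poles of $a$ are
$\mu$-exceptional: this is clear on $V$, and on $U$ we have $a=g-u$. Since
$X$ is normal, $a\in\cO(X)$. Now let $E$ be a component of $S$. Then $h$
vanishes on $E$, and $E$ has negative coefficient in $L$.
\begin{itemize}
\item If $E$ meets $V$, then $a$, $b$ and $c$ all vanish on $E$.
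\item Otherwise $t=1$ on $E$, so $E\subset U$ and $u$ vanishes on $E$.
Hence $a=g$ on $E$, while $g^2=b$ and $g^3=c$ on $E$ by \eqref{id}.
\end{itemize}
Therefore $a^2-b$ and $a^3-c$ vanish on $S$, and so on $W=\mu(S)$.
\end{proof}

\begin{exmp}\label{cusp}
Log canonicity is what makes $g$ a section of $\cO_Y(L)$ on $U\cap V$. Let
$X=\bA^2$ with coordinates $b,c$, and let $B=C$ be the cusp $c^2=b^3$, which
is not seminormal. Three blow-ups resolve the pencil. The last exceptional
curve $E$ dominates $\bP^1$, and
$$
v_E(b)=2,\quad v_E(c)=3,\quad v_E(g)=1,\quad v_E(h)=6,\quad d_E=2.
$$
So sections of $\cO_Y(L)$ vanish twice along $E$, whereas $g$ vanishes only
once.
\end{exmp}

\section{Unions of lc centers and the constant $\frac16$}

In Step 2 we only used that $g$ vanishes on $U\cap V$ wherever $h$ does. But
\eqref{id} gives $g^6=t^3h/(t-1)$, hence
\begin{equation}\label{sixth}
v_E(g)\ge\tfrac16v_E(h)\quad\text{for every prime divisor $E$ meeting
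$U\cap V$.}\tag{$**$}
\end{equation}

In this section $E_1,\ldots,E_r$ are prime divisors on resolutions of $X$,
and $Z$ is the union of their centers, with its reduced structure. To prove
that $Z$ is seminormal we begin as in Theorem~\ref{main}, with $Z$ in place
of $W$. We choose $Y$ so that it contains the $E_i$, and so that the
components of $B^Y$ and $\dv(h)$ together have simple normal crossings. Note
that $v_{E_i}(h)\ge1$. Step 3, applied to the $E_i$, completes the proof as
soon as we have an integral divisor $L=\sum l_EE$ on $Y$ such that
\begin{itemize}
\item[a)] the positive part of $L$ is $\mu$-exceptional, and $l_{E_i}<0$ for
all $i$;
\item[b)] $g\in\Gamma(U\cap V,\cO_Y(L))$;
\item[c)] the Mayer--Vietoris class of $g$ in $H^1(Y,\cO_Y(L))$ is zero.
\end{itemize}

\begin{prop}[cf.\ \cite{Kol14}]\label{klt}
If $(X,B)$ is klt and each $E_i$ has log discrepancy at most $\frac16$, then
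$Z$ is seminormal.
\end{prop}

\begin{proof}
Take $L=\lceil-B^Y-\frac16\dv(h)\rceil$. If $l_E>0$ then $d_E<0$, and
$d_{E_i}+\frac16v_{E_i}(h)\ge1$ for all $i$. This gives a). If $E$ meets
$U\cap V$, then $v_E(g)+l_E\ge-d_E>-1$ by \eqref{sixth}. The left side is an
integer, so b) holds. Finally, \ref{kv} gives c).
\end{proof}

\begin{cor}[cf.\ {\cite[3.2]{Amb98}}]
Suppose that $(X,B)$ is log canonical, and that $(X,B^o)$ is a klt log
variety for some $B^o$. Then every finite union of lc centers of $(X,B)$ is
seminormal.
\end{cor}

\begin{proof}
Perturb the boundary as in \cite{Kaw}. For $0<\epsilon\ll1$, the log variety
$(X,(1-\epsilon)B+\epsilon B^o)$ is klt, and the divisors defining the given
centers have log discrepancy at most $\frac16$ with respect to it. Apply
Proposition~\ref{klt}.
\end{proof}

When there is no such $B^o$, we replace \ref{kv} by the following deeper
result, on which \cite{Amb03,Amb06,Kol14} also rely.

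\begin{saynum}[Torsion freeness {\cite[3.2]{Amb03}, \cite[3.4]{Amb06}}]
\label{tf}
Let $k$ be algebraically closed and let $\mu:Y\to X$ be a resolution. Let
$\Delta$ be an $\bR$-divisor on $Y$ with simple normal crossings support and
coefficients in $[0,1]$. Let $L$ be an integral divisor such that
$L-K_Y-\Delta$ is the pull-back of an $\bR$-Cartier divisor on $X$. Suppose
that a section of $R^1\mu_*\cO_Y(L)$ is zero on a dense open subset of $X$
which meets the image of every lc center of $(Y,\Delta)$. Then the section
is zero.
\end{saynum}

\begin{thm}[Koll\'ar \cite{Kol14}]
Let $k$ be algebraically closed. If $(X,B)$ is log canonical and each $E_i$
has log discrepancy less than $\frac16$, then $Z$ is seminormal. In
particular, this holds for any finite union of lc centers.
\end{thm}

\begin{proof}
Choose $\lambda<\frac16$ larger than the log discrepancies of all the $E_i$.
Let $T$ be the sum of the prime divisors $E\subset Y$ with $d_E=1$ and
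$v_E(h)=0$, and put
$$
\Theta=B^Y+\lambda\dv(h),\qquad L=\lceil-\Theta\rceil+T,\qquad
\Delta=\Theta-\lfloor\Theta\rfloor+T.
$$
The components of $T$ have coefficient zero in $L$, so a) follows as before.

If $v_E(h)=0$, then $l_E\ge0$. Since $g$ is regular on $U$, it is therefore
a section of $\cO_Y(L)$ on $U\cap\{h\ne0\}$. If $v_E(h)>0$ and $E$ meets
$U\cap V$, then \eqref{sixth} gives
$$
v_E(g)+l_E\ge-d_E+(\tfrac16-\lambda)v_E(h)>-1.
$$
This proves b). Moreover, since $g$ is a section on all of
$U\cap\{h\ne0\}$, its class in
$H^1(Y,\cO_Y(L))=\Gamma(X,R^1\mu_*\cO_Y(L))$ is zero over $\{h\ne0\}$.

We have $L-K_Y-\Delta=-(K_Y+\Theta)$ and $\lfloor\Delta\rfloor=T$. The lc
centers of $(Y,\Delta)$ are the components of the intersections of
components of $T$. None of them lies in $\{h=0\}$, because $T$ and $\dv(h)$
have no common component and their union has simple normal crossings. Now
\ref{tf} gives c).
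\end{proof}

As Koll\'ar observed, the bound is sharp: for the cusp $C$ of
Example~\ref{cusp}, the log variety $(\bA^2,\frac56C)$ is log canonical.

\section{Appendix on Swan's criterion}

The following lemma is the easy half of Swan's characterization of
seminormality \cite{Swa}; see also Hamann \cite{Ham}. The proof is the
standard one.

\begin{lem}\label{swan}
Let $W=\Spec R$ be an affine variety. Suppose that for all $b,c\in R$ with
$b^3=c^2$ there is $a\in R$ with $a^2=b$ and $a^3=c$. Then $W$ is
seminormal.
\end{lem}

\begin{proof}
Let $\Spec R'\to W$ be as in Definition~\ref{sn}, so that $R\subseteq R'$.
Assume that $R\ne R'$, and let $\fp$ be a minimal prime in the support of
$R'/R$. The ring $R'_\fp$ is local, with maximal ideal
$\fm=\sqrt{\fp R'_\fp}$ and the same residue field as $R_\fp$. Hence there
is $x\in\fm\setminus R_\fp$. A power of $\fp$ annihilates $R'_\fp/R_\fp$, so
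all high powers of $x$ lie in $R_\fp$. Let $y$ be the last power of $x$
which does not. Then $y^2,y^3\in R_\fp$, and clearing denominators we obtain
$z\in R'\setminus R$ with $z^2,z^3\in R$.

By hypothesis, there is $a\in R$ with $a^2=z^2$ and $a^3=z^3$. Then
$$
(a-z)^3=a^3-3a^2z+3az^2-z^3=0.
$$
Since $R'$ is reduced, $z=a\in R$, a contradiction.
\end{proof}

\end{document}
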